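\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\Ss}{\mathfrak{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Ghost modules and motivated proofs]{Ghost modules and a categorification of the motivated proofs of the Gordon-Andrews-Bressoud identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ``motivated proofs'' of the Rogers-Ramanujan, Gordon and Andrews-Bressoud identities rest on recursions among ``shelves'' of formal series. J.~Lepowsky and A.~Milas proposed that these recursions should come from exact sequences among twisted modules, with maps formed from twisted and relativized intertwining operators. We construct such sequences for every modulus and every shelf. The modules on the zeroth shelf are the associated graded modules of the principally realized standard $A_1^{(1)}$-modules, and the ``ghost series'' are the graded dimensions of vacuum spaces of further modules for the same Lie algebra. The construction identifies the Lepowsky-Wilson vacuum spaces with principal subspaces and with relativized principal subspaces. Using the Lie superalgebra $C(2)^{(2)}$, we also obtain exact sequences for the motivated proofs of the two families of G\"ollnitz-Gordon type.
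\end{abstract}

\maketitle

\section{Introduction}

The Rogers-Ramanujan identities belong to a family of partition identities due to B.~Gordon \cite{G} for odd moduli and to G.~E.~Andrews and D.~M.~Bressoud for even moduli (see \cite{Br}). Let $\ell\ge2$, $m=\lfloor \ell/2\rfloor$ and $0\le t\le m$. These identities say that
\begin{equation}\label{product}
\frac{(q^{t+1},q^{\ell+1-t},q^{\ell+2};q^{\ell+2})_\infty}{(q;q)_\infty}
\end{equation}
is the generating function for the partitions whose multiplicities $\mu_1,\mu_2,\dots$ satisfy:
\begin{enumerate}
\item $\mu_p+\mu_{p+1}\le m$,
\item $\mu_1\le t$,
\item if $\ell$ is even and $\mu_p+\mu_{p+1}=m$, then $p\mu_p+(p+1)\mu_{p+1}\equiv t\pmod 2$.
\end{enumerate}

They arise in vertex operator theory in two ways. In the principal (twisted) picture, \eqref{product} is the graded dimension of the vacuum space of a level $\ell$ standard $A_1^{(1)}$-module \cite{LM}. J.~Lepowsky and R.~L.~Wilson \cite{LW2,LW3} interpreted the sum sides by $Z$-operators, and A.~Meurman and M.~Primc \cite{MP} completed this to a proof at all levels; see also \cite{KP}. In the homogeneous (untwisted) picture, the sum sides for odd $\ell$ are the graded dimensions of the level $m$ principal subspaces of B.~Feigin and A.~Stoyanovsky \cite{FS}. S.~Capparelli, Lepowsky and A.~Milas \cite{CLM1,CLM2} linked these subspaces by exact sequences built from intertwining operators; see also \cite{CalLM,Kw}.

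The ``motivated proof'' of Andrews and R.~J.~Baxter \cite{AB} begins with the two Rogers-Ramanujan products $G_1,G_2$, forms $G_{r+2}=(G_r-G_{r+1})/q^r$, and shows that $G_r\to1$. This last assertion is called the Empirical Hypothesis. Lepowsky and M.~Zhu \cite{LZ} treated all odd moduli, arranging the series on ``shelves.'' For even moduli, S.~Kanade, Lepowsky, M.~C.~Russell and A.~V.~Sills \cite{KLRS} had to add ``ghost series,'' which obey the opposite of the parity condition (3). Motivated proofs of the G\"ollnitz-Gordon-Andrews and Bressoud-G\"ollnitz-Gordon identities followed in \cite{CKLMQRS} and \cite{LMSS}.

These proofs were sought with a representation-theoretic aim. As explained in \cite{KLRS}, Lepowsky and Milas expected the recursions to be ``categorified'' by exact sequences involving the twisted modules, with maps formed from twisted and relativized intertwining operators. Two related questions were raised: where the ghost series live in vertex operator theory \cite{KLRS}, and what mechanism in the twisted picture accounts for the variable $x$ that counts parts \cite{CKLMQRS}. The program is described as still underway in \cite{LMSS}, and we know of no earlier construction of such sequences, even for the modulus $5$.

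In the present paper we carry out this program for all the Gordon-Andrews-Bressoud identities, and we answer both questions. There is an initial obstacle: distinct standard modules are irreducible and inequivalent, so no nonzero module maps exist between them. We therefore pass to the associated graded modules for the $Z$-filtration. These are modules for a contraction $\kk_0$ of $A_1^{(1)}$ that retains the whole principal Heisenberg subalgebra. We construct $\kk_0$-modules $N_{j,t}$ and, for even $\ell$, ``ghost modules'' $\tilde N_{j,t}$, together with exact sequences
\begin{gather*}
0\to q^{(j+1)t}N_{j+1,m-t}\to N_{j,t}\to \tilde N_{j,t-1}\to0,\\
0\to q^{(j+1)t}N_{j+1,m-t-1}\to \tilde N_{j,t}\to N_{j,t-1}\to0.
\end{gather*}
(For odd $\ell$ the tilde and the second sequence are omitted.) The injections are inclusions, the surjections are coefficients of relativized intertwining operators, and the $N_{0,t}$ are the associated graded modules of the level $\ell$ standard modules. Taking graded dimensions of vacuum spaces gives exactly the recursions of \cite{AB}, \cite{LZ} and \cite{KLRS}. This is our main result, Theorem \ref{thm:main}. Its proof assumes neither the identities nor any known basis.

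The idea is to place the principal picture inside the homogeneous one, as the fixed points of an involution. A homogeneous module of level $m$ then has principal level $2m$, and the charge grading degenerates the principal vertex operator into a homogeneous one. Orthogonal projection turns this degeneration into a canonical linear isomorphism, so the sequences can be transported to the vacuum spaces themselves. There the maps commute with the $Z$-operators modulo lower filtration. The same isomorphism explains why Gordon's identities occur in both pictures.

Several ingredients are borrowed. The level doubling is that of winding subalgebras (cf.\ \cite{KW}). The relation \eqref{LWrel} comes from \cite{LW3,MP}. Obtaining lower bounds from intertwining operators on tensor products of level one modules is the method of G.~Georgiev \cite{Ge} and of \cite{CLM2}.

The paper proceeds as follows. Section \ref{sec:setting} fixes the notation. In Section \ref{sec:zero} we find relations on the zeroth shelf, and in Section \ref{sec:higher} we use them to define modules on all the shelves. Section \ref{sec:int} supplies the intertwining operators. In Section \ref{sec:EH} the Empirical Hypothesis, now evident, yields the main theorem; we also categorify the division by $1+q^{j+1}$ that made the even moduli difficult in \cite{KLRS}. Section \ref{sec:comb} derives the sum sides, and Section \ref{sec:dict} gives the dictionary between the two pictures. In Section \ref{sec:GG} we obtain exact sequences for the recursions of \cite{CKLMQRS} and \cite{LMSS}. That last result is weaker in two respects: it uses the Empirical Hypotheses proved in those papers, and its maps are defined on generators rather than by intertwining operators.

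All series are formal, and all vector spaces are over $\mathbb C$.

\section{The setting}\label{sec:setting}

We write $(a_1,\dots,a_r;q)_\infty=\prod_u\prod_{n\ge0}(1-a_uq^n)$ and $\ii=\sqrt{-1}$. Inequalities between series are coefficientwise. Fix $\ell\ge2$ and $m=\lfloor\ell/2\rfloor$.

Let $B_{0,t}$ be the product \eqref{product}. The official series $B_{j,t}$ ($j\ge0$, $0\le t\le m$) and the ghost series $\tilde B_{j,t}$ ($0\le t\le m-1$) are defined by
\begin{align}
B_{j,t}&=\tilde B_{j,t-1}+q^{(j+1)t}B_{j+1,m-t},\label{rec1}\\
\tilde B_{j,t}&=B_{j,t-1}+q^{(j+1)t}B_{j+1,m-t-1}.\label{rec2}
\end{align}
Throughout the paper, an object with $t=-1$ is zero. \emph{When $\ell$ is odd there are no ghosts: tildes are to be erased, and \eqref{rec2} and its later analogues omitted.} With $k=m+1$, the pair $(j,t)$ corresponds to the index $(k-1)j+k-t$ of \cite{LZ} and \cite{KLRS}. For even $\ell$ the relations give
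\begin{equation}\label{half}
(1+q^{j+1})\tilde B_{j,t}=B_{j,t+1}+q^{j+1}B_{j,t-1},
\end{equation}
so in both cases the zeroth shelf determines all the series.

Now we turn to the Lie algebras. Let $\widehat{\mathfrak{sl}}_2$ have the basis $e(n),f(n),h(n),c$, with $c$ central and
\[
[a(r),b(n)]=[a,b](r+n)+r\,\mathrm{tr}(ab)\,\delta_{r+n,0}\,c .
\]
Let $\kk$ be the subalgebra spanned by $c$, the $h(n)$ with $n$ odd, and the elements
\[
X(n)=e(n)+(-1)^nf(n)\qquad(n\in\mathbb Z).
\]
This is $A_1^{(1)}$ in its principal realization, with Chevalley generators and simple coroots
\[
\mathsf e_\pm=\tfrac12(h(1)\mp X(1)),\qquad \mathsf f_\pm=\tfrac12(h(-1)\pm X(-1)),\qquad H_\pm=c\pm X(0).
\]
Thus a $\kk$-module has level $\ell$ when $c=\ell/2$. The principal Heisenberg subalgebra is $\s=\s^-\oplus\mathbb Cc\oplus\s^+$, where $\s^\pm$ is spanned by the $h(\pm n)$ with $n>0$ odd. The contraction of $\kk$ along $\s$ is
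\[
\kk_0=\s\oplus\bigoplus_{n\in\mathbb Z}\mathbb Ce(n),\qquad [h(r),e(n)]=2e(r+n),\qquad [e(r),e(n)]=0.
\]

Our modules are graded, with finite-dimensional pieces and degrees bounded below, and a mode with argument $n$ lowers the degree by $n$. The generator of a cyclic module is placed in degree $0$, and $q^dM$ denotes $M$ with its degrees raised by $d$. If $c\neq0$ on $M$, then
\[
M=U(\s^-)\otimes\Omega(M),\qquad \Omega(M)=\{u\in M:\s^+u=0\}\cong M/\s^-M,
\]
and the vacuum space functor $\Omega$ is exact \cite{LW2}. We write $\ch$ for graded dimension and set $\chi(M)=\ch\Omega(M)$.

Put $X(z)=\sum X(n)z^{-n}$, $e(z)=\sum e(n)z^{-n}$, $f(z)=\sum f(n)z^{-n}$ and
\[
E^\pm(z)=\exp\Big(\mp2\sum_{n>0\text{ odd}}\frac{h(\pm n)}{n}z^{\mp n}\Big).
\]
When $c=\ell/2$, the $Z$-operators
\[
Z(z)=\sum Z(n)z^{-n}=E^-(z)^{-1/\ell}X(z)E^+(z)^{-1/\ell}
\]
commute with $\s$ and hence act on $\Omega(M)$. On a $\kk_0$-module we use the same formula with $e(z)$ in place of $X(z)$.

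For $0\le a\le\ell$, let $V_a$ be the level $\ell$ standard $\kk$-module whose highest weight vector $v$ satisfies $H_-v=av$. The principally specialized Weyl-Kac formula \cite{LM} gives
\begin{equation}\label{WK}
\chi(V_a)=B_{0,a}\qquad(0\le a\le m).
\end{equation}
Let $F_nV_a$ be spanned by the vectors obtained from $v$ by applying elements of $\s$ and at most $n$ of the $X(r)$, in any order. On $\Omega(V_a)$ this induces the $Z$-filtration of \cite{LW2}. The associated graded space $\gr V_a$ is a $\kk_0$-module generated by the class $\bar v$ of $v$, with $e(r)$ induced by $X(r)$.

\begin{rem}\label{rem:twisted}
The algebra $\kk_0$ is the twisted affinization of the three-dimensional Lie algebra with $[h,e_\pm]=\pm2e_\pm$ and $[e_+,e_-]=0$. Here the form has $\langle h,h\rangle=2$ and radical spanned by $e_\pm$, and the involution is $h\mapsto-h$, $e_\pm\mapsto e_\mp$. By \cite{Li}, all the $\kk_0$-modules of a given level are therefore twisted modules for a single affine vertex algebra.
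\end{rem}

\section{The zeroth shelf}\label{sec:zero}

Let $\eps=\pm1$. We say that a $\kk_0$-module has \emph{type} $\eps$ if $c=\ell/2$,
\begin{equation}\label{R1}
e(z)^{m+1}=0,
\end{equation}
and, in case $\ell$ is even,
\begin{equation}\label{R2}
e(z)^m=\eps\,E^-(z)e(-z)^mE^+(z).
\end{equation}
For odd $\ell$ the sign plays no role. The type is inherited by submodules and quotients.

\begin{prop}\label{prop:zero}
The module $\gr V_a$ has type $(-1)^a$. Its generator $\bar v$ is annihilated by $\s^+$, by the $e(n)$ with $n\ge0$, and by $e(-1)^{a+1}$.
\end{prop}

\begin{proof}
The two level one standard modules are $\F_\pm=U(\s^-)$, with $c=\frac12$ and $X(z)=\pm\frac12E^-(z)E^+(z)$ \cite{LW1}. On these modules
\[
E^+(z)E^-(w)=\Big(\frac{1-w/z}{1+w/z}\Big)^2E^-(w)E^+(z).
\]
We realize $V_a$ inside $\F_-^{\otimes a}\otimes\F_+^{\otimes(\ell-a)}$. Write $\eps_u$ for the sign of the $u^{\text{th}}$ factor and $E_u^\pm$ for the operators acting on it. Applied to any vector, the series
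\[
\frac{2^p}{p!}\prod_{u<w}\frac{(z_u+z_w)^2}{4z_uz_w}\;X(z_1)\cdots X(z_p)
\]
is truncated from below in every variable. We may therefore set all the $z_u$ equal to $z$; call the result $X^{[p]}(z)$. Terms that use a tensor factor twice vanish, so
\[
X^{[p]}(z)=\sum_{|S|=p}\ \prod_{u\in S}\eps_uE_u^-(z)E_u^+(z),
\]
summed over subsets $S$ of $\{1,\dots,\ell\}$. Since $E_u^\pm(-z)=E_u^\pm(z)^{-1}$, passing to complements gives
\begin{equation}\label{LWrel}
X^{[p]}(z)=(-1)^aE^-(z)X^{[\ell-p]}(-z)E^+(z)\qquad(0\le p\le\ell).
\end{equation}

The operator $X^{[p]}(z)$ raises the filtration by at most $p$ and induces $2^pe(z)^p/p!$ on $\gr V_a$, while $E^\pm(z)$ preserve the filtration. For $p=m+1$ we have $\ell-p<p$, and \eqref{R1} follows. For $\ell=2m$ and $p=m$ we get \eqref{R2}.

Finally, $X(n)v\in F_0V_a$ for $n\ge0$, and the leading term of the relation $\mathsf f_-^{a+1}v=0$ gives $e(-1)^{a+1}\bar v=0$.
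\end{proof}

\section{Modules for the higher shelves and ghosts}\label{sec:higher}

For $j\ge0$ and $0\le t\le m$, let $M^\eps_{j,t}$ be the universal module of type $\eps$ generated by a vector $v$ with
\begin{equation}\label{hw}
\s^+v=0,\qquad e(n)v=0\quad(n\ge-j),\qquad e(-j-1)^{t+1}v=0.
\end{equation}
That is, we divide the cyclic module defined by \eqref{hw} and $c=\ell/2$ by the submodule generated by the images of the coefficients of the relations \eqref{R1} and \eqref{R2}. The \emph{official} and \emph{ghost} modules correspond to the two choices of sign:
\[
M_{j,t}=M_{j,t}^{(-1)^{mj+t}},\qquad \tilde M_{j,t}=M_{j,t}^{-(-1)^{mj+t}}\quad(t\le m-1).
\]
By Proposition \ref{prop:zero}, $\gr V_a$ is a quotient of $M_{0,a}$ for $0\le a\le m$.

It will be convenient to put $t'=m-t$ for an official module and $t'=m-t-1$ for a ghost module.

\begin{prop}\label{prop:right}
There are exact sequences of $\kk_0$-modules
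\begin{gather*}
q^{(j+1)t}M_{j+1,m-t}\to M_{j,t}\to\tilde M_{j,t-1}\to0,\\
q^{(j+1)t}M_{j+1,m-t-1}\to\tilde M_{j,t}\to M_{j,t-1}\to0,
\end{gather*}
in which the first map sends the generator to $w=e(-j-1)^tv$.
\end{prop}

\begin{proof}
Let $M^\eps_{j,t}$ be the middle term. Its quotient by the submodule generated by $w$ is $M^\eps_{j,t-1}$, which is the third term. For even $\ell$, in both cases $\eps=(-1)^{m(j+1)+t'}$, which is the sign of $M_{j+1,t'}$. It remains to check \eqref{hw} for $w$, with $(j+1,t')$ in place of $(j,t)$.

The $e(n)$ commute, so $e(n)w=0$ for $n\ge-j-1$. For odd $r>0$, the element $[h(r),e(-j-1)]=2e(r-j-1)$ kills $v$, so $\s^+w=0$. Next, $e(-j-1)$ can be applied to $v$ at most $t$ times, so for $p\ge t$,
\begin{equation}\label{lowest}
e(z)^pv=\binom pt z^{p(j+2)-t}\big(e(-j-2)^{p-t}w+O(z)\big).
\end{equation}
Taking $p=m+1$ and using \eqref{R1}, we get $e(-j-2)^{m-t+1}w=0$. This settles the official case.

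For a ghost, apply \eqref{R2} to $v$. Since $E^+(z)v=v$ and $E^-(z)=1+O(z)$, formula \eqref{lowest} with $p=m$ gives
\[
\big(1-\eps(-1)^{mj+t}\big)\,e(-j-2)^{m-t}w=0.
\]
The scalar is $2$, so $e(-j-2)^{t'+1}w=0$ here too.
\end{proof}

\begin{rem}
This already accounts for the ghosts. Dividing an official module by the singular vector $w$ lowers $t$ by one and leaves $\eps$ unchanged, so the quotient has the opposite parity.
\end{rem}

\section{Intertwining operators}\label{sec:int}

We now realize these modules concretely. Let $L$ be the direct sum of the two level one standard $\widehat{\mathfrak{sl}}_2$-modules, in the lattice realization (see \cite{DL,CLM1}). It is free over $\mathbb C[h(-1),h(-2),\dots]$ on vectors $v_s$ ($s\in\mathbb Z$) of degree $s^2/4$, with $h(0)v_s=sv_s$ and $h(n)v_s=0$ for $n>0$. Let $T$ commute with the $h(n)$, $n\ne0$, and send $v_s$ to $v_{s+1}$. With $A^\pm(z)=\sum_{n>0}h(\pm n)z^{\mp n}/n$,
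\begin{align*}
e(z)&=\exp(A^-(z))\exp(-A^+(z))\,T^2z^{h(0)+1},\\
f(z)&=\exp(-A^-(z))\exp(A^+(z))\,T^{-2}z^{1-h(0)}.
\end{align*}
Consequently, on $L$,
\begin{gather}
e(-n)v_s=0\quad(n\le s),\qquad e(-s-1)v_s=v_{s+2},\label{extremal}\\
e(z)^2=0,\qquad e(z)=E^-(z)e(-z)E^+(z)(-1)^{h(0)+1}.\label{level1}
\end{gather}

Set $\LL=L^{\otimes m}$ for even $\ell$, and $\LL=L^{\otimes m}\otimes\F_+$ for odd $\ell$. This is a $\kk$-module of level $\ell$. It is also a $\kk_0$-module, with the same action of $\s$ and with the $e(n)$ acting only on the factors $L$.

For $\bs=(s_1,\dots,s_m)$, let $v_\bs=v_{s_1}\otimes\cdots\otimes v_{s_m}$, tensored with $1\in\F_+$ if $\ell$ is odd, and let $N(\bs)=U(\kk_0)v_\bs$. We identify modules that differ by a permutation of $\bs$. Writing repetitions as exponents, define
\[
N_{j,t}=N\big(j^t,(j+1)^{m-t}\big),\qquad
\tilde N_{j,t}=N\big(j+2,\,j^t,(j+1)^{m-t-1}\big).
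\]
By \eqref{level1}, $e(z)^{m+1}=0$ on $\LL$, and $e(z)^m/m!$ is the product of the operators $e(z)$ on the $m$ factors. Hence $N(\bs)$ has type $(-1)^{m+\sum s_u}$. Together with \eqref{extremal}, this gives surjections
\begin{equation}\label{MtoN}
M_{j,t}\to N_{j,t},\qquad \tilde M_{j,t}\to\tilde N_{j,t}.
\end{equation}
Moreover, the vector $w=e(-j-1)^tv_\bs$ is $t!$ times the vector obtained by changing every entry $j$ of $\bs$ to $j+2$. Thus $w$ generates precisely $N_{j+1,t'}$.

The level one intertwining operators of \cite{DL,CLM1} have components
\[
\Phi_\pm(x)=\exp(\pm\tfrac12A^-(x))\exp(\mp\tfrac12A^+(x))\,T^{\pm1}x^{\pm h(0)/2}\,\ii^{h(0)}.
\]
We also need the twisted vertex operator
\[
\Gamma(x)=E^-(x)^{-1/2}E^+(x)^{-1/2}\quad\text{on } U(\s^-),
\]
which is the principal-picture intertwining operator between $\F_+$ and $\F_-$, and the operator
\[
\Psi(x)=\exp(A_0^-(x))\exp(-A_0^+(x))\,T^2x^{h(0)}\,\ii^{h(0)}\quad\text{on }L,
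\]
where $A_0^\pm(x)=\frac12(A^\pm(x)+A^\pm(-x))$. Up to normalization, $\Psi(x)$ is the normal-ordered product of $\Phi_+(x)$ and $\Phi_+(-x)$, or equivalently, $e(x)$ with its $\s$-part removed. Letting these act on chosen tensor factors of $\LL$, define
\begin{align*}
o_j&=\text{the coefficient of }x^{j/2}\text{ in }\Phi_+(x)\otimes\Gamma(x)&&(\ell\text{ odd}),\\
\psi_j&=\text{the coefficient of }x^{j}\text{ in }\Psi(x)&&(\ell\text{ even}),\\
\phi&=\text{the coefficient of }x^{-1}\text{ in }\Phi_-(x)\otimes\Phi_+(x)-\Phi_+(x)\otimes\Phi_-(x)&&(\ell\text{ even}).
\end{align*}

\begin{prop}\label{prop:int}
These operators commute with $\kk_0$. Up to nonzero scalars,
\[
o_j(v_j\otimes1)=v_{j+1}\otimes1,\qquad \psi_jv_j=v_{j+2},\qquad \phi(v_{j+2}\otimes v_j)=v_{j+1}\otimes v_{j+1}.
\]
Also, $\psi_jv_{j+2}=0$ and $\phi(v_j\otimes v_j)=0$.
\end{prop}

\begin{proof}
For odd $n$ we have
\[
[h(n),\Phi_\pm(x)]=\pm x^n\Phi_\pm(x),\qquad [h(n),\Gamma(x)]=-x^n\Gamma(x),\qquad [h(n),\Psi(x)]=0.
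\]
So all three operators commute with $\s$; that is, they are relativized.

Now use $[A^+(x),A^-(z)]=-2\log(1-z/x)$. For $Y=\Phi_+,\Phi_-,\Psi$, the two products $Y(x)e(z)$ and $e(z)Y(x)$ equal one and the same normal-ordered series, multiplied respectively by
\[
z-x,\qquad (z-x)^{-1},\qquad z^2-x^2.
\]
(The factor $\ii^{h(0)}$ makes the signs agree.) For $\Phi_-$, the two products involve the two opposite expansions of $(z-x)^{-1}$, and the normal-ordered series becomes $x\Phi_+(x)$ at $z=x$. Therefore
\[
[e(n),\Phi_+(x)]=[e(n),\Psi(x)]=0,\qquad [e(n),\Phi_-(x)]=x^n\Phi_+(x),
\]
and all three operators commute with the $e(n)$.

The remaining assertions follow from
\[
\Phi_\pm(x)v_s=\ii^sx^{\pm s/2}(v_{s\pm1}+O(x)),\qquad
\Psi(x)v_s=\ii^sx^s(v_{s+2}+O(x)),\qquad \Gamma(x)1=1+O(x).\qedhere
\]
\end{proof}

Suppose that $t\ge1$. Then $o_j$ maps $N_{j,t}$ onto $N_{j,t-1}$, $\psi_j$ maps $N_{j,t}$ onto $\tilde N_{j,t-1}$, and $\phi$ maps $\tilde N_{j,t}$ onto $N_{j,t-1}$. Each of these maps kills $w$, by the last relation in \eqref{hw} for the target. We thus have complexes
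\begin{gather}
0\to q^{(j+1)t}N_{j+1,m-t}\longrightarrow N_{j,t}\xrightarrow{\ o_j\text{ or }\psi_j\ }\tilde N_{j,t-1}\to0,\label{seq1}\\
0\to q^{(j+1)t}N_{j+1,m-t-1}\longrightarrow\tilde N_{j,t}\xrightarrow{\ \ \phi\ \ }N_{j,t-1}\to0,\label{seq2}
\end{gather}
which are exact except possibly in the middle. For $t=0$ the inclusion is an equality and the third term is zero; this is the ``edge-matching'' of \cite{KLRS}.

\section{The Empirical Hypothesis and exactness}\label{sec:EH}

Let $M$ be any of the modules $M$, $\tilde M$, $N$, $\tilde N$ on the $j^{\text{th}}$ shelf. By the Poincar\'e-Birkhoff-Witt theorem,
\[
M=U(\s^-)\,\mathbb C[e(-j-1),e(-j-2),\dots]\,v,
\]
and $v\neq0$ by \eqref{MtoN}. Hence
\begin{equation}\label{EH}
\chi(M)\in1+q^{j+1}\mathbb Z[[q]].
\end{equation}
This is the Empirical Hypothesis. We can now prove our main theorem.

\begin{thm}\label{thm:main}
Let $\ell\ge2$.
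\begin{enumerate}
\item The sequences \eqref{seq1} and \eqref{seq2} are exact for all $j$ and $t$. So are the corresponding sequences of vacuum spaces, whose maps commute with the $Z$-operators.
\item The maps \eqref{MtoN} are isomorphisms.
\item $\gr V_a\cong N_{0,a}$ as $\kk_0$-modules, for $0\le a\le m$.
\item $\chi(N_{j,t})=B_{j,t}$ and $\chi(\tilde N_{j,t})=\tilde B_{j,t}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\alpha$ label an official or ghost module with indices $(j,t)$. Let $\alpha'$ and $\alpha''$ label the quotient and the submodule in its sequence, and put $d=(j+1)t$. Proposition \ref{prop:right} and the complexes \eqref{seq1}, \eqref{seq2} give
\begin{equation}\label{squeeze}
\chi(M_\alpha)\le\chi(M_{\alpha'})+q^d\chi(M_{\alpha''}),\qquad
\chi(N_\alpha)\ge\chi(N_{\alpha'})+q^d\chi(N_{\alpha''}).
\end{equation}
Thus $\delta_\alpha=\chi(M_\alpha)-\chi(N_\alpha)$ satisfies
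\[
0\le\delta_\alpha\le\delta_{\alpha'}+q^d\delta_{\alpha''}.
\]
Here $\alpha'$ has indices $(j,t-1)$, and $\alpha''$ is on the next shelf. By iteration, for every $J>j$ the series $\delta_\alpha$ is bounded above by a combination, with polynomial coefficients, of the $\delta_\beta$ on the $J^{\text{th}}$ shelf. By \eqref{EH} these are divisible by $q^{J+1}$. Hence $\delta_\alpha=0$, which is (2). Equality then holds in \eqref{squeeze}, and (1) follows.

For (3), let $\bs=(0^a,1^{m-a})$. The space $\LL$ carries a positive definite Hermitian form with the $v_\bs$ orthonormal, $h(n)^*=h(-n)$ and $X(n)^*=(-1)^nX(-n)$. Consider
\[
v^+=v_0^{\otimes a}\otimes(v_1+v_{-1})^{\otimes(m-a)},
\]
tensored with $1$ if $\ell$ is odd. Since $X(0)v_0=0$ and $X(0)$ interchanges $v_1$ and $v_{-1}$, this is a highest weight vector for $\kk$ with $H_-v^+=av^+$. The form is definite, so $v^+$ generates an irreducible module, which we identify with $V_a$.

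Grade $\LL$ by \emph{charge}, the eigenvalue of $\frac12(h(0)-m+a)$, where $h(0)$ acts on the factors $L$. Then $\s$ preserves charge, $e(n)$ raises it by $1$, and $X(n)-e(n)$ does not raise it. Also, $v_\bs$ has charge $0$, and $v^+-v_\bs$ has components of negative charge only. So $F_nV_a$ lies in charges at most $n$, and taking the component of charge $n$ defines a $\kk_0$-homomorphism $\gr V_a\to N_{0,a}$ with $\bar v\mapsto v_\bs$. We now have surjections
\[
M_{0,a}\to\gr V_a\to N_{0,a}.
\]
Their composite is an isomorphism by (2), and this proves (3).

By (1), the series $\chi(N_{j,t})$ and $\chi(\tilde N_{j,t})$ satisfy \eqref{rec1} and \eqref{rec2}. By (3) and \eqref{WK}, they have the required zeroth shelf. This proves (4).
\end{proof}

\begin{rem}
For $\ell=3$ the sequences read
\[
0\to q^{j+1}N(j+2)\to N(j)\xrightarrow{\ o_j\ }N(j+1)\to0,
\]
and $\chi(N(j))$ is the series $G_{j+1}$ of \cite{AB}. For general $\ell$, iterating the sequences filters $N_{J,t}$ by shifted modules from any higher shelf. For even $\ell$ the graded multiplicities are the entries of the matrices in \cite[Section 6]{KLRS}.
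\end{rem}

The division by $1+q^{j+1}$ in \eqref{half} has a categorification as well. It comes from the operator $\psi_j$, acting as an exact differential.

\begin{thm}\label{thm:half}
Let $\ell$ be even and $0\le t\le m-1$. Put
\[
\bs=(j,j^t,(j+1)^{m-t-1}),\qquad \tilde\bs=(j+2,j^t,(j+1)^{m-t-1}),
\]
and let $D=N(\bs)+N(\tilde\bs)\subset\LL$, graded so that $v_\bs$ has degree $0$. There are exact sequences
\begin{gather*}
0\to q^{j+1}\tilde N_{j,t}\to D\xrightarrow{\ \psi_j\ }\tilde N_{j,t}\to0,\\
0\to N_{j,t+1}\to D\xrightarrow{\ \phi\ }q^{j+1}N_{j,t-1}\to0,
\end{gather*}
where $\psi_j$ acts on the first tensor factor and $\phi$ on the first two. (For $t=0$, read $\phi$ as $0$.)
\end{thm}

\begin{proof}
The vector $v_{\tilde\bs}$ has degree $j+1$. The module $K=N((j+2)^{t+1},(j+1)^{m-t-1})$ lies in both summands of $D$. By Theorem \ref{thm:main}, it is the kernel of $\psi_j$ on $N(\bs)$ and also the kernel of $\phi$ on $N(\tilde\bs)$. By Proposition \ref{prop:int}, $\psi_j$ kills $N(\tilde\bs)$ and $\phi$ kills $N(\bs)$. Hence the kernels on $D$ are $N(\tilde\bs)$ and $N(\bs)$, respectively.
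\end{proof}

\section{Combinatorial interpretations}\label{sec:comb}

Let $\mathcal P^\eps_{j,t}$ be the set of partitions $\pi=(\pi_1\ge\dots\ge\pi_r)$, with multiplicities $\mu_p$, such that:
\begin{enumerate}
\item all parts exceed $j$, and $\mu_{j+1}\le t$,
\item $\mu_p+\mu_{p+1}\le m$ for $p>j$,
\item if $\ell$ is even, $p>j$ and $\mu_p+\mu_{p+1}=m$, then $(-1)^{p\mu_p+(p+1)\mu_{p+1}}=\eps$.
\end{enumerate}

\begin{thm}\label{thm:basis}
For every official or ghost module $M^\eps_{j,t}$, the vectors
\[
Z(-\pi_1)\cdots Z(-\pi_r)v,\qquad \pi\in\mathcal P^\eps_{j,t},
\]
form a basis of the vacuum space.
\end{thm}

\begin{proof}
If $u$ is a vacuum vector killed by the $e(n)$ with $n\ge-j$, then $Z(-j-1)u=e(-j-1)u$, and this vector has the same two properties. Hence $Z(-j-1)^tv=w$.

The members of $\mathcal P^\eps_{j,t}$ with $\mu_{j+1}<t$ form $\mathcal P^\eps_{j,t-1}$. When $\mu_{j+1}=t$, conditions (2) and (3) at $p=j+1$ say exactly that $\mu_{j+2}\le t'$, because
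\[
(j+1)t+(j+2)(m-t)\equiv mj+t\pmod2.
\]
So deleting the parts $j+1$ from these partitions gives a bijection with $\mathcal P^\eps_{j+1,t'}$. By Theorem \ref{thm:main}, the assertion for $(j,t)$ thus follows from those for $(j,t-1)$ and $(j+1,t')$. In degrees up to any fixed bound it holds for large $j$, by \eqref{EH}. We conclude by descending induction on $j$ and ascending induction on $t$.
\end{proof}

\begin{rem}
For $j=0$, the same monomials form a basis of $\Omega(V_a)$, since their leading terms form a basis of $\Omega(\gr V_a)$. We thereby recover the bases of \cite{LW3,MP}, the Gordon-Andrews-Bressoud identities, and the interpretation of the ghost series in \cite{KLRS}. The alternating sums used in \cite{AB,LZ,KLRS} to prove the Empirical Hypothesis are not needed.
\end{rem}

\section{A dictionary between the two pictures}\label{sec:dict}

We now return from $\gr V_a$ to $V_a$, regarded as a subspace of $\LL$ as in the proof of Theorem \ref{thm:main}. Let $\bs=(0^a,1^{m-a})$, and let
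\[
W_a=\mathbb C[e(-1),e(-2),\dots]\,v_{s_1}\otimes\cdots\otimes v_{s_m}\subset L^{\otimes m}.
\]
This is the principal subspace of the standard $\widehat{\mathfrak{sl}}_2$-module of highest weight $a\Lambda_0+(m-a)\Lambda_1$.

\begin{thm}\label{thm:dict}
For $0\le a\le m$, the orthogonal projection $Q_a:V_a\to N_{0,a}$ is an isomorphism of graded $\s$-modules. It maps $F_nV_a$ onto the part of charge at most $n$, and it induces the isomorphism in Theorem \ref{thm:main}(3). Consequently there are canonical graded isomorphisms
\[
\Omega(V_a)\cong W_a\quad(\ell=2m+1),\qquad
\Omega(V_a)\cong W_a/(W_a\cap\s^-L^{\otimes m})\quad(\ell=2m).
\]
\end{thm}

\begin{proof}
The subspace $N_{0,a}$ is graded by degree and by charge, and it is stable under $\s=\s^*$. So the orthogonal projection of $\LL$ onto it preserves both gradings and commutes with $\s$. The charge $n$ component of a vector in $F_nV_a$ already lies in $N_{0,a}$, and is therefore fixed by the projection. Thus $Q_a$ is filtered and induces the stated isomorphism on associated graded spaces. It follows that $Q_a$ is bijective.

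Since $\Omega$ is exact, $N_{0,a}/\s^-N_{0,a}$ embeds in $\LL/\s^-\LL$. By the Poincar\'e-Birkhoff-Witt theorem its image is that of $W_a$ (or of $W_a\otimes1$). This proves the even case. In the odd case $\F_+$ is free of rank one over $U(\s^-)$, so $u\mapsto u\otimes1$ induces an isomorphism $L^{\otimes m}\cong\LL/\s^-\LL$.
\end{proof}

In particular, for odd $\ell$ we obtain exact sequences involving the original vacuum spaces:
\[
0\to q^a\,\Omega(N_{1,m-a})\to\Omega(V_a)\xrightarrow{\ Q_{a-1}^{-1}o_0Q_a\ }\Omega(V_{a-1})\to0\qquad(1\le a\le m).
\]
The surjection respects the $Z$-filtrations and commutes with the $Z$-operators modulo lower filtration. For even $\ell$ and $a\ge2$, the same is true of $Q_{a-2}^{-1}\phi\psi_0Q_a:\Omega(V_a)\to\Omega(V_{a-2})$, which factors through the ghost $\Omega(\tilde N_{0,a-1})$.

\begin{rem}
The variable $x$ that counts parts records the charge. The operator $T^{\otimes m}$ commutes with $\s$, conjugates $e(n)$ to $e(n-1)$, and maps $N_{j,t}$ onto $N_{j+1,t}$ and $\tilde N_{j,t}$ onto $\tilde N_{j+1,t}$. It therefore realizes the substitution $x\mapsto xq$. This shift is an automorphism of $\kk_0$, whereas $X(n)\mapsto X(n-1)$ is not an automorphism of $\kk$. This explains why the higher shelves appear after contraction.
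\end{rem}

\section{The G\"ollnitz-Gordon families}\label{sec:GG}

We index the series of \cite{CKLMQRS} ($\ell$ odd) and \cite{LMSS} ($\ell$ even) as in Section \ref{sec:setting}. They are defined by
\[
G_{0,t}=\frac{(-q;q^2)_\infty(q^{2t+1},q^{2\ell-2t+1},q^{2\ell+2};q^{2\ell+2})_\infty}{(q^2;q^2)_\infty}
\]
and the recursions
\begin{equation}\label{recG}
G_\alpha=G_{\alpha'}+q^{2d}G_{j+1,t'}+q^{2d-1}G_{j+1,t'+1},\qquad d=(j+1)t.
\end{equation}
Here $\alpha$ and $\alpha'$ are as in the proof of Theorem \ref{thm:main}, and the last term is omitted when $t=0$. The Empirical Hypotheses of those two papers imply that these are power series and that $G_{j,t}\to1$ as $j\to\infty$. We take these facts as known.

Consider the affinization of $\mathfrak{sl}(2|1)$ with respect to the supertrace form, with half-integral modes for the odd elements. In terms of matrix units, let $e=E_{12}$, $f=E_{21}$ and $y=E_{11}+E_{22}+2E_{33}$. Let $\KK$ be spanned by $\kk$, the $y(n)$ with $n$ odd, and
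\[
\eta(r)=E_{23}(r)+\ii^{2r}E_{32}(r),\qquad \xi(r)=E_{13}(r)-\ii^{2r}E_{31}(r)\qquad(r\in\tfrac12+\mathbb Z).
\]
Then
\begin{equation}\label{superbr}
[\eta(r),X(n)]=-\xi(r+n),\qquad[\eta(r),\xi(r')]=\ii^{2r}X(r+r'),
\end{equation}
and for odd $n$, bracketing with $h(n)$ or $y(n)$ takes each $X$, $\xi$ or $\eta$ to a multiple of the same element with its argument raised by $n$.

This is the affine superalgebra $C(2)^{(2)}$, in its principal realization. Its Chevalley generators are multiples of $\eta(\frac12)\pm\xi(\frac12)$ and $\eta(-\frac12)\mp\xi(-\frac12)$. They are odd, their squares are nonzero multiples of $\mathsf e_\pm$ and $\mathsf f_\pm$, and the simple coroots are $2H_\pm$. In this section we double all degrees.

Let $\mathbf V_a$ be the irreducible highest weight $\KK$-module with $c=\ell/2$ and $H_-v=av$, where $0\le a\le m$ and $v$ is even. It is integrable, and V.~G.~Kac's character formula \cite{K} applies to it. The numerator is that of $A_1^{(1)}$ with labels $2a$ and $2(\ell-a)$, and the denominator can be read off from the basis above. Principal specialization gives
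\begin{equation}\label{Kac}
\ch\mathbf V_a=\frac{(-q;q^2)_\infty^2\,(q^{2a+1},q^{2\ell-2a+1},q^{2\ell+2};q^{2\ell+2})_\infty}{(q^2;q^4)_\infty^2\,(q^2;q^2)_\infty}=S\,G_{0,a},
\end{equation}
where $S=(-q;q^2)_\infty/(q^2;q^4)_\infty^2$.

Let $\Ss=\Ss^-\oplus\mathbb Cc\oplus\Ss^+$ be the subalgebra spanned by $\s$, the $y(n)$ and the $\eta(r)$, so that $\ch U(\Ss^-)=S$. Let $\KK_0=\Ss\ltimes(\KK/\Ss)$, where $\KK/\Ss$ is an abelian ideal. We write $e(n)$ and $\xi(r)$ for the classes of $X(n)$ and $\xi(r)$ in this ideal. Filtering $\mathbf V_a$ by the number of factors outside $\Ss$ gives a $\KK_0$-module $\gr\mathbf V_a$.

A $\KK_0$-module has type $\eps$ if it satisfies the conditions of Section \ref{sec:zero}, with $\eps$ replaced by $-\eps$ on odd vectors. Define $\MM^\eps_{j,t}$, $\MM_{j,t}$ and $\tilde\MM_{j,t}$ as in Section \ref{sec:higher}, taking $v$ even and adding to \eqref{hw} the relations $\Ss^+v=0$ and $\xi(r)v=0$ for $r>-j$.

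\begin{thm}\label{thm:super}
We have $\gr\mathbf V_a\cong\MM_{0,a}$ for $0\le a\le m$, and $\ch\MM_\alpha=S\,G_\alpha$ for every official or ghost label $\alpha$. If $K\subset\MM_\alpha$ is generated by $w=e(-j-1)^tv$, then there are exact sequences
\begin{gather*}
0\to K\to\MM_\alpha\to\MM_{\alpha'}\to0,\\
0\to q^{2d-1}\MM_{j+1,t'+1}\to K\to q^{2d}\MM_{j+1,t'}\to0.
\end{gather*}
The first map in the second sequence is odd, and its source is to be omitted when $t=0$.
\end{thm}

\begin{proof}
As a $\kk$-module, $\mathbf V_a$ is a direct sum of level $\ell$ standard modules. Odd elements change the eigenvalue of $H_-$ by an odd integer. So \eqref{LWrel} holds on $\mathbf V_a$, with the sign reversed on odd vectors. As in Proposition \ref{prop:zero}, it follows that $\gr\mathbf V_a$ is a quotient of $\MM_{0,a}$.

The first sequence is exact by definition. For the second, put
\[
w'=\eta(\tfrac12)w=-t\,\xi(-j-\tfrac12)e(-j-1)^{t-1}v,
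\]
which is $0$ for $t=0$, and let $K'\subset K$ be the submodule it generates. Applying $\eta(\frac12)$ to $e(-j-1)^{t+1}v=0$ gives $\xi(-j-\frac12)w=0$. Since $\xi(-j-\frac12)^2=0$, both $w$ and $w'$ are therefore killed by the $e(n)$ and $\xi(r)$ with $n,r\ge-j-1$. The brackets \eqref{superbr} and those with $h(n)$, $y(n)$ give $\Ss^+w\subset\mathbb Cw'$ and $\Ss^+w'=0$.

The proof of Proposition \ref{prop:right} shows that $e(-j-2)^{t'+1}w=0$. Applying $\eta(\frac12)$ to $e(-j-2)^{t'+2}w=0$ then gives $e(-j-2)^{t'+2}w'=0$. As $w'$ is odd, the sign required for $K'$ is $-\eps$, which is that of $\MM_{j+1,t'+1}$. We therefore have surjections
\begin{equation}\label{surj}
q^{2d-1}\MM_{j+1,t'+1}\to K',\qquad q^{2d}\MM_{j+1,t'}\to K/K'.
\end{equation}
Let $\kappa_\alpha\ge0$ be the sum of the graded dimensions of their kernels, and put $\delta_\alpha=S\,G_\alpha-\ch\MM_\alpha$. By \eqref{recG},
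\begin{equation}\label{defect}
\delta_\alpha=\kappa_\alpha+\delta_{\alpha'}+q^{2d}\delta_{j+1,t'}+q^{2d-1}\delta_{j+1,t'+1},
\end{equation}
again without the last term if $t=0$.

The module $\MM_{j,t}$ has $U(\Ss^-)$ as a quotient, on which $\KK/\Ss$ acts by zero. With the Poincar\'e-Birkhoff-Witt theorem this shows that $\ch\MM_{j,t}\equiv S\pmod{q^{2j+1}}$. Hence $\delta_{j,t}\to0$ as $j\to\infty$, and iterating \eqref{defect} gives $\delta_\alpha\ge0$ for all $\alpha$.

On the other hand, $\delta_{0,a}\le0$ by \eqref{Kac}, because $\MM_{0,a}$ maps onto $\gr\mathbf V_a$. So $\delta_{0,a}=0$, and this map is an isomorphism. Whenever $\delta_\alpha=0$, every term on the right of \eqref{defect} vanishes. Every label is reached in this way from the official labels on the zeroth shelf. Thus all the $\delta_\alpha$ and $\kappa_\alpha$ are zero, and the maps \eqref{surj} are isomorphisms.
\end{proof}

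\end{document}
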